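\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}

\begin{document}
\title[Concave paths and the isomorphism conjecture]{Concave paths, Artin groups and the isomorphism conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, uniform proof of the Farrell-Jones isomorphism conjecture for the Artin groups of finite type and of types $\tilde A_n$, $\tilde B_n$, $\tilde C_n$ and $G(de,e,r)$, $d,r\geq 2$. The key observation is that, in a semilattice with a flow, the least concave paths form a consistent convex bicombing.
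\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of Roushon's theorem (\cite{R1}, \cite{R2}) that a large class of Artin groups satisfies the isomorphism conjecture of Farrell and Jones (\cite{FJ}). The conjecture describes the $K$-, $L$- and $A$-theory of a group in terms of its virtually cyclic subgroups.

The proof in \cite{R1} extends the treatment of braid groups in \cite{FR}. It goes type by type, using fibrations with surface fibers and orbifold braid groups. It rests on the conjecture for $3$-manifold groups, and so on geometrization. Two of its cases need a different argument. Flechsig found an error in the $\tilde B_n$ case, which was repaired in \cite{R2} by quoting \cite{HO} (see also \cite{LR}). Also, the map used in the $F_4$ case is not a fibration, as we check in Remark \ref{F4}.

The shortest complete proof we know of in the literature is obtained by treating every type as \cite{R2} treats $\tilde B_n$. It starts from Deligne's lattice (\cite{Del}) and ends with a criterion of Kasprowski and R\"uping (\cite{KR2}), which asks for a consistent convex bicombing. In between, one first constructs an injective metric space. Huang and Osajda (\cite{HO}) do this through Helly graphs and their injective hulls (\cite{Helly}), and Haettel (\cite{Hae}) does it directly from the lattice. One then takes Lang's conical bicombing (\cite{Lang}). Finally, two theorems of Descombes and Lang ([\cite{DL}, Theorems 1.1 and 1.2]) give a convex bicombing and, in finite combinatorial dimension, show that it is consistent and unique, hence equivariant.

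We keep the two ends of this argument and replace everything in between by an elementary construction. The geodesic from $x$ to $y$ is defined to be \emph{the least concave path which starts above $x$ and ends above $y$}. Every required property follows in a few lines from minimality (Proposition \ref{key}). We use no Helly graphs, injective spaces, combinatorial dimension, fibration theorems or $3$-manifolds.

The ordered space on which we work, and its metric, are essentially those of \cite{Hae}. Taking an extremal function and modifying it on a subinterval is the classical method of Perron. Its use to construct a bicombing is the new step.

\begin{thm}\label{main}
Let $\Gamma$ be an Artin group of finite type (for instance $A_n$, $B_n=C_n$, $D_n$, $F_4$, $G_2$ or $I_2(p)$), or of type $\tilde A_n$, $\tilde B_n$, $\tilde C_n$ or $G(de,e,r)$ with $d,r\geq 2$. Let $H$ be a subgroup of $\Gamma$ and let $F$ be a finite group. Then $H\wr F$ satisfies the isomorphism conjecture with coefficients in $K$-, $L$- and $A$-theory.
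\end{thm}

\begin{proof}
Definition \ref{C} introduces a class $\cC$ of groups, in terms of actions on ordered sets. The group $\Gamma$ lies in $\cC$ by Theorem \ref{artin}, and Theorem \ref{ficwf} gives the conclusion for every group in $\cC$.
\end{proof}

The finite types $E_6$, $E_7$, $E_8$, $H_3$ and $H_4$, which are in \cite{HO} but not in \cite{R1}, need no extra work.

Section 2 collects the classical facts on Artin groups that we use. Section 3 states the criterion of Kasprowski and R\"uping and our results. The bicombing is constructed in Section 4, and the proofs are completed in Section 5.

\section{Artin groups}

Let $W$ be a finite or affine real reflection group acting on a Euclidean space $V$. Let $M_W$ be the complement in $V\otimes\C$ of the complexified reflecting hyperplanes. Then $M_W\to M_W/W$ is a regular covering with group $W$.

\begin{thm}[\cite{Bri1}, \cite{Ngu}, \cite{Lek}]\label{pi1}
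The Artin group of type $W$ is isomorphic to $\pi_1(M_W/W)$.
\end{thm}

For a finite complex reflection group $W$, such as $G(de,e,r)$, let $M_W$ again be the complement of the reflecting hyperplanes. The action on $M_W$ is free, and the Artin group (or braid group) of type $W$ is $\pi_1(M_W/W)$ by definition.

Now let $\cA$ be a finite nonempty set of linear hyperplanes in $\R^n$, and let $M(\cA)\subset\C^n$ be the complement of their complexifications. The arrangement $\cA$ is \emph{simplicial} if each of its chambers is the open cone spanned by a basis. The arrangement of a finite real reflection group, acting without nonzero fixed vectors, is simplicial (\cite{Hum}).

A \emph{gallery} of length $k$ is a sequence of chambers $(C_0,\ldots,C_k)$ in which consecutive chambers are separated by exactly one hyperplane. It is \emph{minimal} if it crosses no hyperplane twice. Let $\cG^+$ be the category whose objects are the chambers and whose morphisms are the galleries, modulo the congruence generated by identifying minimal galleries with the same ends. We compose from left to right. Length is well defined and additive on $\cG^+$. Let $\cG$ be the groupoid obtained by inverting all morphisms of $\cG^+$.

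\begin{thm}[Deligne \cite{Del}; see also {[\cite{DH}, \S2.3]}]\label{deligne}
Let $\cA$ be simplicial.

1. The functor $\cG^+\to\cG$ is injective, and $\cG(C,C)\cong\pi_1(M(\cA))$ for each chamber $C$.

2. Any two morphisms of $\cG^+$ with the same source have a greatest common left divisor in $\cG^+$.
\end{thm}

\section{Statements of results}

We say that $G$ satisfies $FIC$ if the assembly maps
$$H^G_*(E_{\mathcal{VC}}G;\mathbf E)\to H^G_*(pt;\mathbf E)$$
are isomorphisms. Here $\mathcal{VC}$ is the family of virtually cyclic subgroups. The coefficients $\mathbf E$ range over the $K$-theory of additive $G$-categories, the $L^{\langle-\infty\rangle}$-theory of additive $G$-categories with involution, and the non-connective $A$-theory associated with free $G$-CW-complexes. We say that $G$ satisfies $FICwF$ if $G\wr F$ satisfies $FIC$ for all finite groups $F$. The property $FICwF$ passes to subgroups and to overgroups of finite index ([\cite{Weg}, \S2.3], [\cite{ELPUW}, Theorem 1.1]).

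A \emph{geodesic bicombing} on a metric space $(X,d)$ is a continuous map $(x,y,t)\mapsto\sigma_{xy}(t)$ from $X\times X\times[0,1]$ to $X$, such that $\sigma_{xy}$ is a constant speed geodesic from $x$ to $y$. It is \emph{convex} if all the functions $t\mapsto d(\sigma_{xy}(t),\sigma_{x'y'}(t))$ are convex. It is \emph{consistent} if, for $a<b$, the restriction of $\sigma_{xy}$ to $[a,b]$ is the affine reparametrization of $\sigma_{\sigma_{xy}(a)\sigma_{xy}(b)}$.

Following \cite{KR2}, we call $G$ a \emph{Busemann group} if it acts properly, cocompactly and isometrically on a proper metric space of finite covering dimension, which has an equivariant, consistent, convex geodesic bicombing. The following general criterion extends the theorem on $CAT(0)$-groups.

\begin{thm}[\cite{KR2}, \cite{ELPUW}]\label{criterion}
Busemann groups satisfy $FIC$.
\end{thm}

For $K$- and $L$-theory this is contained in the main theorem of \cite{KR2}. For $A$-theory the references are as follows. By [\cite{KR2}, \S\S4--5], a Busemann group has a cocompact finite dimensional flow space with strong contracting transfers. It is therefore strongly transfer reducible over $\mathcal{VC}$ ([\cite{KR1}, Corollary 1.2]), and this implies the $A$-theoretic conjecture with coefficients ([\cite{ELPUW}, Theorem 6.19]).

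Our class of groups is defined by a variant of the Garside lattices of \cite{HH}.

\begin{defn}\label{C}
A \emph{Garside semilattice} is a nonempty partially ordered set $P$, with an order automorphism $\varphi$, satisfying the following conditions.

1. Any two elements have a meet, and every interval $[p,q]$ is finite.

2. We have $p<\varphi(p)$ for all $p$, and for all $p,q$ there is $k\geq0$ with $p\leq\varphi^k(q)$.

An action on $P$ by order automorphisms commuting with $\varphi$ is \emph{geometric} if it has finite stabilizers and finitely many orbits. A group belongs to $\cC$ if it has a subgroup of finite index which embeds in a group acting geometrically on a Garside semilattice.
\end{defn}

\begin{thm}\label{busemann}
A group which acts geometrically on a Garside semilattice is a Busemann group.
\end{thm}

\begin{thm}\label{artin}
The groups $\Gamma$ of Theorem \ref{main} belong to $\cC$.
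\end{thm}

Theorem \ref{busemann} has the following consequence.

\begin{thm}\label{ficwf}
Every subgroup of a group in $\cC$ satisfies $FICwF$.
\end{thm}

\begin{proof}
Let $G$ act geometrically on a Garside semilattice $P$, and let $F$ be a finite group. Then $P^F$, with the order and $\varphi$ defined coordinatewise, is a Garside semilattice on which $G\wr F$ acts geometrically. By Theorems \ref{busemann} and \ref{criterion}, $G$ satisfies $FICwF$. Now pass to subgroups and to overgroups of finite index.
\end{proof}

\section{Concave paths and bicombings}

Let $X$ be a partially ordered set on which $\R$ acts by order automorphisms, written $x\mapsto x+t$. Assume the following.
\begin{itemize}
\item[(a)] $x\leq x+t$ for all $x\in X$ and $t\geq0$.
\item[(b)] For all $x,y\in X$, the set $\{t\geq0\mid x\leq y+t\}$ has a least element.
\item[(c)] Every nonempty subset of $X$ with a lower bound has an infimum.
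\end{itemize}
By (a) and (b), the formula
$$d(x,y)=\min\{t\geq0\mid y-t\leq x\leq y+t\}$$
defines a metric on $X$.

A \emph{line} is a map $t\mapsto z+mt$, with $z\in X$ and $m\in\R$. Let $I\subset\R$ be an interval. We call a map $c:I\to X$ \emph{concave} if, for every line $\ell$, the set
$$\{t\in I\mid \ell(t)\leq c(t)\}$$
is an interval, possibly empty. No continuity is assumed. For $X=\R$ this is the usual notion. We need three immediate properties.
\begin{itemize}
\item[(i)] Lines are concave. Indeed, $z+mt\leq z'+m't$ means $z\leq z'+(m'-m)t$, and the set $\{s\mid z\leq z'+s\}$ is closed upwards by (a).
\item[(ii)] Concavity is preserved by restriction to a subinterval. It is also preserved by an affine change of parameter and by adding a real affine function of $t$, since these operations permute the lines.
\item[(iii)] A pointwise infimum of concave maps is concave, since an intersection of intervals is an interval.
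\end{itemize}

\begin{prop}\label{key}
The space $(X,d)$ has a consistent convex geodesic bicombing, which is equivariant under all order automorphisms commuting with the action of $\R$.
\end{prop}

\begin{proof}
\emph{Construction.} Let $x,y\in X$ and $\rho=d(x,y)$. Let $S_{xy}$ be the set of concave maps $c:[0,1]\to X$ with $c(0)\geq x$ and $c(1)\geq y$. It contains the lines $x+\rho t$ and $y+\rho(1-t)$. The line $x-\rho t$ lies below each $c\in S_{xy}$ at $0$ and at $1$, hence on all of $[0,1]$. So by (c) we can define
$$\sigma_{xy}(t)=\inf\{c(t)\mid c\in S_{xy}\}.$$
By (iii), $\sigma_{xy}$ is the least element of $S_{xy}$. Comparison with the three lines gives $\sigma_{xy}(0)=x$ and $\sigma_{xy}(1)=y$, and shows that $\sigma_{xx}$ is constant. The definition uses only the order and the action of $\R$, so $\sigma$ is equivariant.

\medskip
\emph{The basic inequality.} By (ii), the map
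$$t\mapsto\sigma_{x'y'}(t)+(1-t)\,d(x,x')+t\,d(y,y')$$
belongs to $S_{xy}$, so it lies above $\sigma_{xy}$. Exchanging the two pairs, we obtain
\begin{equation}\label{conical}
d(\sigma_{xy}(t),\sigma_{x'y'}(t))\leq(1-t)\,d(x,x')+t\,d(y,y').
\end{equation}

\medskip
\emph{Consistency.} Write $\gamma=\sigma_{xy}$, and let $0\leq a<b\leq1$. Let $\tau:[a,b]\to X$ be the affine reparametrization of $\sigma_{\gamma(a)\gamma(b)}$. It agrees with $\gamma$ at $a$ and $b$. Since $\gamma|_{[a,b]}$ is concave, minimality gives $\tau\leq\gamma$ on $[a,b]$. Define $c$ to be $\tau$ on $[a,b]$ and $\gamma$ elsewhere. Thus $c\leq\gamma$, with equality outside $(a,b)$.

We claim that $c$ is concave. Let $u<v<w$, and let $\ell$ be a line with $\ell\leq c$ at $u$ and $w$. Then $\ell\leq\gamma$ at $u$ and $w$, and hence on $[u,w]$. If $v\notin(a,b)$, this gives $\ell(v)\leq c(v)$. If $v\in(a,b)$, put $u'=\max(u,a)$ and $w'=\min(w,b)$, so that $u'<v<w'$. We have $\ell(u')\leq\tau(u')$: this is the hypothesis when $u'=u$, and it follows from $\tau(a)=\gamma(a)$ when $u'=a$. In the same way $\ell(w')\leq\tau(w')$. Since $\tau$ is concave, $\ell(v)\leq\tau(v)=c(v)$. This proves the claim.

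Therefore $c\in S_{xy}$, so $\gamma\leq c$. Hence $\gamma=\tau$ on $[a,b]$.

\medskip
\emph{Conclusion.} Comparing with constant paths in \eqref{conical} gives $d(x,\gamma(t))\leq t\rho$ and $d(\gamma(t),y)\leq(1-t)\rho$. For $a<b$, consistency gives $\gamma(a)=\sigma_{x\gamma(b)}(a/b)$, and so
$$d(\gamma(a),\gamma(b))\leq(1-a/b)\,d(x,\gamma(b))\leq(b-a)\rho.$$
As $d(\gamma(0),\gamma(1))=\rho$, the triangle inequality forces equality. So $\gamma$ is a constant speed geodesic. Together with \eqref{conical}, this shows that $\sigma$ is continuous. Finally, by consistency, \eqref{conical} applies to the restrictions of $\sigma_{xy}$ and $\sigma_{x'y'}$ to any subinterval, and this is convexity (as noted in \cite{DL}).
\end{proof}

\section{Proofs of Theorems \ref{busemann} and \ref{artin}}

\begin{proof}[Proof of Theorem \ref{busemann}]
Let $G$ act geometrically on $(P,\varphi)$. Let $X$ be the set of non-decreasing maps $x:\R\to P$ such that, for every $s\in\R$,
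$$x(s+1)=\varphi(x(s)),\quad\text{and $x$ is constant on $[s,s+\varepsilon)$ for some $\varepsilon>0$.}$$
For example, $s\mapsto\varphi^{\lfloor s\rfloor}(p)$ belongs to $X$. (This imitates the description of the building of $GL_n$ by lattice functions.) Order $X$ pointwise, and put
$$(x+t)(s)=x(s+t),\qquad (gx)(s)=g\cdot x(s).$$
These are commuting actions of $\R$ and $G$ by order automorphisms.

\medskip
\emph{The bicombing.} We verify the conditions of Section 4. Condition (a) is clear.

For (b), choose $k\geq0$ with $x(1)\leq\varphi^k(y(0))$. Then $x(s)\leq y(s+k)$ for $s\in[0,1]$, and hence for all $s$. So the set in (b) is nonempty. It contains its infimum, because $y$ is locally constant to the right.

For (c), first let $S\subset P$ have a lower bound $p$, and let $q\in S$. The meets of the finite subsets of $S$ containing $q$ lie in the finite set $[p,q]$. So one of them is the least, and it is $\inf S$. Now let $(x_i)$ be a nonempty family in $X$ with a lower bound, and put $x(s)=\inf_i x_i(s)$. This map is non-decreasing and satisfies $x(s+1)=\varphi(x(s))$. For fixed $s$, the element $x(s)$ is the meet of finitely many of the $x_i(s)$. These finitely many $x_i$ are constant on some $[s,s+\varepsilon)$, so $x(s)\leq x(s')\leq x(s)$ for $s'$ in this interval. Thus $x\in X$, and it is the required infimum.

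So $G$ acts isometrically on $(X,d)$, and Proposition \ref{key} provides the equivariant bicombing.

\medskip
\emph{Finiteness properties.} Take a chain $p=p_0<\cdots<p_k=\varphi(p)$, and a point $\mathbf t$ of the simplex $\{0\leq t_1\leq\cdots\leq t_k\leq1\}$. Extend both sequences to all $i\in\Z$ by $p_{i+k}=\varphi(p_i)$ and $t_{i+k}=t_i+1$. Define $x_{\mathbf t}\in X$ by
$$x_{\mathbf t}(s)=p_i,\quad\text{where $i$ is the largest index with $t_i\leq s$.}$$
If $|t_i-t_i'|\leq\delta$ for all $i$, then $t_i\leq s$ implies $t_i'\leq s+\delta$, and so $x_{\mathbf t}\leq x_{\mathbf t'}+\delta$. By symmetry, $\mathbf t\mapsto x_{\mathbf t}$ is $1$-Lipschitz for the maximum norm.

Let $K_p$ be the union of the images of these maps, over the finitely many chains from $p$ to $\varphi(p)$. It is compact. Its Hausdorff dimension is at most $N=\max_q|[q,\varphi(q)]|$, which is finite since there are finitely many orbits. Every $x$ with $x(0)=p$ lies in $K_p$: take as the chain the values of $x$ on $[0,1]$, and as $t_i$ the first time at which $x$ equals $p_i$. Also, for $n\geq0$,
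\begin{equation}\label{ball}
d(x,y)\leq n\quad\text{implies}\quad x(0)\in[y(-n),y(n)],
\end{equation}
and this interval is finite.

By \eqref{ball}, each closed ball is covered by finitely many $K_p$, so $X$ is proper. It follows that $X$ is a countable union of sets $K_p$, and has Hausdorff dimension at most $N$. By Szpilrajn's inequality ([\cite{HW}, Chapter VII]), its covering dimension is at most $N$. The action is cocompact, because $gK_p=K_{gp}$ and $P$ has finitely many orbits. It is proper, because by \eqref{ball} and the finiteness of stabilizers, only finitely many $g$ satisfy $d(gy,y)\leq n$.
\end{proof}

For Theorem \ref{artin} we first put Deligne's theorem in the form of Definition \ref{C}. This translation is standard (compare \cite{HH}).

\begin{lemma}\label{simplicial}
If $\cA$ is simplicial, then $\pi_1(M(\cA))$ acts geometrically on a Garside semilattice.
\end{lemma}

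\begin{proof}
The antipodal map induces an involution $f\mapsto-f$ of $\cG$, which preserves $\cG^+$. Let $\Delta_C$ be the class of the minimal galleries from $C$ to $-C$. Let $a=(C,D)$ be a gallery of length one, and let $u$ be a minimal gallery from $D$ to $-C$. Both $au$ and $u(-a)$ cross each hyperplane once. So $\Delta_C=au$ and $\Delta_D=u(-a)$, whence $a\Delta_D=\Delta_C(-a)$. Galleries of length one generate the groupoid, so
\begin{equation}\label{delta}
f\Delta_D=\Delta_C(-f)\quad\text{for every morphism $f:C\to D$ of $\cG$.}
\end{equation}

Fix a chamber $C_0$, and let $P$ be the set of morphisms of $\cG$ with source $C_0$. Write $p\leq q$ if $p^{-1}q\in\cG^+$. This is a partial order with finite intervals, since length is additive and there are finitely many galleries of bounded length. Put $\varphi(p)=p\Delta_C$, where $C$ is the target of $p$. Then $\varphi$ is a bijection and $p<\varphi(p)$. By \eqref{delta} we have $\varphi(p)^{-1}\varphi(q)=-(p^{-1}q)$, so $\varphi$ is an order automorphism.

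For $a$ of length one, $p\leq pa\leq\varphi(p)$. So each of $p$ and $pa$ lies below the image of the other under $\varphi$. Any two elements of $P$ are joined by finitely many such steps, which gives Condition 2. In particular, any two elements have a common lower bound.

Let $r$ be a common lower bound of $p$ and $q$. By Theorem \ref{deligne}, there is a greatest element $m_r$ among the common lower bounds which are $\geq r$. Given another common lower bound $r'$, choose $r''$ below both $r$ and $r'$. Then $m_{r''}\geq r$, so $m_r\geq m_{r''}\geq r'$. Hence $m_r$ is the meet of $p$ and $q$.

Finally, $\pi_1(M(\cA))\cong\cG(C_0,C_0)$ acts freely on $P$ by left composition, with one orbit for each chamber. The action preserves the order and commutes with $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{artin}]
We have $\Gamma=\pi_1(M_W/W)$, and coverings are injective on fundamental groups. By Lemma \ref{simplicial}, it is enough to embed a subgroup of finite index of $\Gamma$ in $\pi_1(M(\cA))$, for some simplicial $\cA$. The coverings used below are well known; see \cite{BMR}, \cite{Oko} and, for $\tilde B_n$, \cite{CMS} and \cite{R2}.

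\medskip
\noindent{\bf Finite type case.} The subgroup $\pi_1(M_W)$ has finite index, and the reflection arrangement of $W$ is simplicial.

\medskip
\noindent{\bf $G(de,e,r)$ case.} Again $\pi_1(M_W)$ has finite index. Since $d\geq2$,
$$M_W=\{z\in\C^r\mid z_j\neq0,\ z_j^{de}\neq z_k^{de}\text{ for }j\neq k\}.$$
The map $y_j=z_j^{de}$ is a covering onto $\{y\in\C^r\mid y_j\neq0,\ y_j\neq y_k\}$, which is the complement of the reflection arrangement of type $A_r$.

\medskip
\noindent{\bf Affine cases.} In the usual coordinates, $M_W$ is the set of $z\in\C^n$ at which none of the forms in the second column of the table below is an integer ([\cite{Hum}, Chapter 4]). For $\tilde A_n$ we use the coordinates $z_j=v_j-v_0$ on $\R^{n+1}/\R(1,\ldots,1)$.

The translation subgroup $T$ of $W$ has finite index in $W$ and is contained in $\Z^n$, and $\Z^n$ preserves $M_W$. So $\pi_1(M_W/T)$ has finite index in $\Gamma$ and embeds in $\pi_1(U)$, where $U=M_W/\Z^n$.

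Put $u_j=\exp(2\pi iz_j)$. For $\tilde A_n$ let $w_j=u_j$, and in the other two cases let $w_j=(1+u_j)/(1-u_j)$. The latter substitution sends $u=0,\infty,1,-1$ to $w=1,-1,\infty,0$, and turns $u\mapsto u^{-1}$ into $w\mapsto-w$. Hence $U$ is the subset of $\C^n$ described in the third column.

\medskip
\begin{center}
\begin{tabular}{|c|l|l|l|}
\hline
Type & Forms & $U$ & Hyperplanes of $\cA$\\
\hline\hline
$\tilde A_n$ & $z_j$, $z_j-z_k$ & $w_j\neq0,1$; $w_j\neq w_k$ & $y_j=0$; $y_j=y_k$\\
\hline
$\tilde B_n$ & $z_j$, $z_j\pm z_k$ & $w_j\neq\pm1$; $w_j\neq\pm w_k$ & $y_0=0$; $y_j=\pm y_k$\\
\hline
$\tilde C_n$ & $2z_j$, $z_j\pm z_k$ & $w_j\neq0,\pm1$; $w_j\neq\pm w_k$ & $y_j=0$; $y_j=\pm y_k$\\
\hline
\end{tabular}
\end{center}
\medskip

Here $j\neq k$. The indices run from $1$ to $n$, except in the last column, where they run from $0$ to $n$. The map
$$(\lambda,w)\mapsto(y_0,\ldots,y_n)=(\lambda,\lambda w_1,\ldots,\lambda w_n)$$
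is a homeomorphism $\C^*\times U\to M(\cA)$. So $\pi_1(U)$ embeds in $\pi_1(M(\cA))$.

The first and third arrangements are the reflection arrangements of types $A_{n+1}$ and $B_{n+1}$. The second is the restriction of the arrangement $\{y_j=\pm y_k\mid0\leq j<k\leq n+1\}$, of type $D_{n+2}$, to its hyperplane $y_{n+1}=y_0$. Its chambers are therefore faces of simplicial cones. So $\cA$ is simplicial in all three cases.
\end{proof}

The last remark is not used above. It explains why the fibration method of \cite{R1} does not give a proof for $F_4$.

\begin{rem}\label{F4}
Let $W$ be of type $F_4$, so that $M_W\subset\C^4$ is defined by $y_j\neq0$, $y_j\neq\pm y_k$ and $y_1\pm y_2\pm y_3\pm y_4\neq0$. Put $h=y_1y_2y_3y_4$. In [\cite{R1}, \S5] it is asserted, with reference to \cite{Bri2}, that
$$z_j=h(y_4^2-y_j^2),\qquad j=1,2,3,$$
defines a locally trivial fibration of $M_W$ over the connected space $\{z\in\C^3\mid z_j\neq0,\ z_j\neq z_k\}$.

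Fix $z$, and put $z_4=0$, $t=hy_4^2$ and $a_j=t-z_j$. On the fiber over $z$ we have $hy_j^2=a_j$ and $h^6=a_1a_2a_3a_4$. The product of the eight forms $y_1\pm y_2\pm y_3\pm y_4$, multiplied by $h^4$, equals
$$Q(t)=\Big(2\sum a_j^2-\big(\sum a_j\big)^2\Big)^2-64a_1a_2a_3a_4.$$
Given $t$, there are six choices of $h$, and then eight choices of signs for the $y_j$. So the fiber is a $48$-sheeted covering of $\{t\in\C\mid t\neq z_1,\ldots,z_4,\ Q(t)\neq0\}$. For $z=(1,2,3)$ one finds $Q=64$, and for $z=(1,2,4)$ one finds $Q=120t+49$. These two fibers have Euler characteristics $-144$ and $-192$. Hence the map is not a locally trivial fibration.
\end{rem}

Like \cite{R1}, our argument does not reach the remaining affine types.

\medskip
\noindent{\bf Problem.} Decide whether the Artin group of type $\tilde D_n$ belongs to $\cC$.

\end{document}
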